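\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{Uniformization of projective klt varieties\\ via the period map of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Patel's criterion for a complex projective klt variety with ample canonical divisor to be a quotient of a given bounded symmetric domain. The uniformizing map is obtained by extending the period map of a single complete intersection curve. Hodge theory is applied only on smooth projective varieties. Neither harmonic bundles on singular or open varieties nor the solution of the Lipman--Zariski conjecture for klt spaces is needed.
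\end{abstract}

\tableofcontents

\vspace{0.5cm}

{\noindent\small\textit{Keywords}: Uniformization, klt singularities, bounded symmetric domains, period maps, harmonic maps.}

\section{Introduction}

By the work of Yau, a projective manifold with ample canonical divisor is a ball quotient exactly when it attains equality in the Miyaoka--Yau inequality. In \cite[Theorem 2]{simp}, Simpson found the corresponding criterion for an arbitrary bounded symmetric domain. It consists of a reduction of the structure group of the tangent bundle, a stability condition, and a Chern class equality. Canonical models are usually singular, so one wants such criteria for varieties with Kawamata log terminal (klt) singularities. They were obtained for the ball by Greb, Kebekus, Peternell and Taji \cite{gkpt,gkpt2}, and for all domains by Patel \cite{patel}. Graf and Patel then treated klt pairs \cite{gp1}. For domains without higher-dimensional ball factors there are also criteria in terms of holomorphic tensors \cite{gp2,cf}.

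The purpose of this note is to give a simpler proof of Patel's theorem. The terminology is recalled in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{patel}}]\label{main}
Let $X$ be an $n$-dimensional complex projective klt variety with $K_X$ ample, and let $\cD$ be a Hermitian symmetric space of non-compact type. The following are equivalent.
\begin{enumerate}
\item[(a)] $X\cong\cD/\Gamma$ for a discrete cocompact subgroup $\Gamma\subset\Aut(\cD)$ acting freely in codimension one.
\item[(b)] There is a Hodge group $G_0$, having $\Aut(\cD)$ as its quotient by a discrete central subgroup, such that
\begin{enumerate}
\item[1.] $X_{reg}$ carries a uniformizing system of Hodge bundles $(P,\theta)$ for $G_0$, and
\item[2.] the reflexive extension $\mathcal{E}'$ of $P\times_K\fg$ to $X$ satisfies $\widehat{ch}_2(\mathcal{E}')\cdot[K_X]^{n-2}=0$.
\end{enumerate}
\end{enumerate}
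If (a) holds, then one can take $G_0=\Aut(\cD)$.
\end{theorem}

The statement in \cite{patel} speaks of ``any'' such Hodge group, and its proof works with $G_0=\Aut(\cD)$. Above, every $G_0$ is allowed in the implication (b)$\Rightarrow$(a). In the other implication $G_0$ cannot be prescribed arbitrarily, as Remark~\ref{anygroup} shows.

The proofs in \cite{patel,gp1} first determine the singularities of $X$, and construct the map to $\cD$ afterwards. In \cite{patel}, the tangent sheaf of a quasi-\'etale cover is shown to be locally free by means of \cite[Theorem 5.1 and Proposition 3.17]{gkpt2}. These results rest on the theory of Higgs sheaves on singular spaces \cite{gkpt}, the nonabelian Hodge correspondence for klt spaces \cite{naht}, and Mochizuki's theory of tame harmonic bundles. The klt case of the Lipman--Zariski conjecture \cite{gkkp} then shows that the cover is smooth, and Simpson's uniformization theorem applies to it.

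We use none of the results listed in the last paragraph. After passing to a quasi-\'etale cover, we argue as follows.
\begin{enumerate}
\item On a general complete intersection curve $C\subset X$, the Higgs bundle $P\times_K\fg$ is polystable by a degree count. It therefore has a period map $\widetilde C\to\cD$.
\item The Chern class equality, used on one smooth projective surface, shows that the monodromy of this map factors through $\pi_1(X)$.
\item The equivariant harmonic map on a resolution of $X$ is holomorphic on $C$, hence everywhere. This gives a holomorphic map $u:\widetilde X\to\cD$.
\item Along $C$ we have $du=\theta$, since the normal bundle of $C$ has no non-zero map to $\cT_X|_C$. This forces $u$ to be an isomorphism. In particular $X$ is smooth.
\end{enumerate}
We keep two deep results on klt varieties from the earlier proofs: the semistability of the tangent sheaf \cite{guen}, and the existence of maximally quasi-\'etale covers \cite{gkp}. Apart from the definition and basic properties of $\mathbb{Q}$-Chern classes, all other tools are classical. The ball case is not assumed, so the argument also reproves the characterization of singular ball quotients in \cite{gkpt2}.

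Several ideas are borrowed. Extending a representation from a complete intersection surface to a maximally quasi-\'etale cover is the strategy of \cite{gkp,gkpt,gkpt2}, and our smooth surface is the one used for the Bogomolov--Gieseker inequality in \cite{gkpt}. Comparing harmonic metrics along curves is a device of Mochizuki \cite{moc}. Cadorel \cite{cad} used it to glue period maps to the ball over a family of surfaces, on varieties smooth in codimension two. Uniformization starting from a given maximal representation is studied in \cite{kozmau,cg}. Lemma~\ref{lie} is Simpson's \cite[Corollary 9.3]{simp}. Proposition~\ref{extend} is a variant of \cite[Corollary 4.3]{simp2}, and the use of the normal bundle in Proposition~\ref{stable} comes from the restriction theorem in \cite[Section 3]{simp2}. Lemma~\ref{smooth} is a form of Zariski's lemma on derivations, see \cite{lip}. We prove these four statements in full.

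\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the results that we quote. The universal cover of a space $M$ is written $\widetilde M$. An open set is \emph{big} if its complement is analytic of codimension at least two. A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties which is \'etale in codimension one. By purity, it is \'etale over the smooth locus. For $n=1$, Theorem~\ref{main} is the uniformization of curves and the Chern class condition is void, so we assume $n\ge2$.

\subsection{Higgs bundles and stability}

A \emph{Higgs bundle} on a complex manifold $M$ is a holomorphic vector bundle $F$ with a map $\theta:F\to F\otimes\Omega^1_M$ such that $\theta\wedge\theta=0$. If $M$ is projective and $A$ is ample, it is \emph{$A$-stable} if every $\theta$-invariant subsheaf of intermediate rank has smaller $A$-slope than $F$. It suffices to test saturated subsheaves. A Hermitian metric $h$ on $F$, with Chern connection $d_h$, is \emph{harmonic} if the connection $d_h+\theta+\theta^*_h$ is flat. This property is preserved by holomorphic pull-back.

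\begin{theorem}[{\cite[Theorem 1 and Corollary 1.3]{simp2}}]\label{simpson}
Let $F$ be a Higgs bundle on a projective manifold $M$, and let $A$ be an ample divisor.
\begin{enumerate}
\item[(i)] If $F$ is a direct sum of $A$-stable Higgs bundles with $c_1=0$, and $ch_2(F)\cdot A^{\dim M-2}=0$, then $F$ has a harmonic metric.
\item[(ii)] All harmonic metrics on $F$ define the same flat connection. It is irreducible if $F$ is stable.
\end{enumerate}
\end{theorem}

We also use that semistability of vector bundles on smooth projective curves over $\CC$ is preserved by duals, tensor products and finite pull-backs.

\subsection{Uniformization}

We regard $\cD$ as a bounded domain with its Bergman metric. It is simply connected and Stein. The complexified Lie algebra of $\Aut(\cD)$ is semisimple, and has a Hodge decomposition
\[
\fg=\fg^{-1}\oplus\fg^0\oplus\fg^1,\qquad [\fg^p,\fg^q]\subset\fg^{p+q},\qquad \overline{\fg^p}=\fg^{-p},
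\]
where $\fg^p$ is short for $\fg^{p,-p}$. Here $\fg^{-1}$ is the holomorphic tangent space at a base point, and $\fg^0=[\fg^{-1},\fg^1]$ acts faithfully on it. Let $\kappa$ be the Killing form. The formula $\langle x,y\rangle=(-1)^{p+1}\kappa(x,\bar y)$ on $\fg^p$, with the three summands orthogonal, defines a Hermitian inner product on $\fg$. We write $\fg=\bigoplus_i\fg_i$ for the decomposition into simple ideals. These are graded, and correspond to the irreducible factors of $\cD$.

A \emph{Hodge group} for $\cD$ is a linear real Lie group $G_0$ with $\cD=G_0/K_0$, for a maximal compact subgroup $K_0$, whose complexified Lie algebra is $\fg$ with this decomposition. The complexification $K$ of $K_0$ acts on $\fg$ by graded automorphisms. Both $\Aut(\cD)$ and its identity component $\Aut^0(\cD)$ are examples. For the latter, $K$ is connected and $\Ad$ is faithful.

\begin{definition}
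A \emph{principal system of Hodge bundles} for $G_0$ on a complex manifold $M$ is a holomorphic principal $K$-bundle $P$ with a holomorphic map $\theta:\cT_M\to P\times_K\fg^{-1}$. It is \emph{uniformizing} if $\theta$ is an isomorphism.
\end{definition}

Given $(P,\theta)$, we always write $E=P\times_K\fg$ and $E^p=P\times_K\fg^p$. The bundle $E$ is a Higgs bundle, on which a tangent vector $v$ acts by $[\theta(v),\cdot\,]$. The Killing form makes $E^p$ dual to $E^{-p}$. If $G_0=\Aut^0(\cD)$, then $E$ is the direct sum of the Higgs bundles $E_i=P\times_K\fg_i$. Each $\det E_i$ is trivial, because $K$ is connected and preserves $\kappa$.

Suppose that $(P,\theta)$ is uniformizing on a smooth big open subset $U$ of a normal projective variety. Then $E^{-1}\cong\cT_U$ and $E^1\cong\Omega^1_U$, while $E^0$ is the image of the map $\cT_U\otimes\Omega^1_U\to\mathcal{E}nd(\cT_U)$ given by the bracket. This map extends to the reflexive hulls, so it is algebraic by GAGA. Hence $E$ does have a coherent reflexive extension $\mathcal{E}'$.

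We need Simpson's construction of period maps on curves only.

\begin{theorem}[{\cite[Section 8, in particular Proposition 8.2]{simp}}]\label{period}
Let $(P,\theta)$ be a principal system of Hodge bundles for $\Aut^0(\cD)$ on a smooth projective curve $C$, such that every $E_i$ is a stable Higgs bundle. Then $E$ has a harmonic metric whose flat connection has monodromy $\Ad\circ\rho_C$, for a representation $\rho_C:\pi_1(C)\to\Aut^0(\cD)$. Moreover, there are a $\rho_C$-equivariant holomorphic map $u_C:\widetilde C\to\cD$ and an isomorphism $u_C^*\cT_\cD/\pi_1(C)\cong E^{-1}$ which identifies $du_C$ with $\theta$.
\end{theorem}

Call a representation into $\Aut^0(\cD)$ \emph{irreducible} if it acts irreducibly on each $\fg_i$. By Theorem~\ref{simpson}(ii), the representation $\rho_C$ above is irreducible.

\begin{theorem}[\cite{cor,sam}]\label{corlette}
Let $M$ be a compact K\"ahler manifold and let $\rho:\pi_1(M)\to\Aut^0(\cD)$ be irreducible. Then there is exactly one $\rho$-equivariant harmonic map $\widetilde M\to\cD$, and it is pluriharmonic.
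\end{theorem}

Holomorphic maps to $\cD$ are pluriharmonic, and a pluriharmonic map is harmonic on every complex curve.

\subsection{Varieties with klt singularities}\label{sec:klt}

\begin{theorem}\label{klt}
Let $X$ be a projective klt variety with $K_X$ ample.
\begin{enumerate}
\item[(i)] The sheaf $\cT_X$ is $K_X$-semistable \cite[Theorem A]{guen}. Hence, by \cite{fle}, for $m$ sufficiently large and divisible, its restriction to the intersection of $n-1$ general members of $|mK_X|$ is semistable.
\item[(ii)] There is a quasi-\'etale cover $Y\to X$ such that every finite-dimensional complex representation of $\pi_1(Y_{reg})$ factors through $\pi_1(Y)$ \cite[Theorems 1.5 and 1.14]{gkp}.
\end{enumerate}
\end{theorem}

We recall how $\mathbb{Q}$-Chern numbers are computed, following Mumford (see \cite[Section 3]{gkpt}). Let $\mathcal{F}$ be a reflexive sheaf on $X$, and let $S$ be the intersection of $n-2$ general members of a very ample system $|mK_X|$. Then $S$ is covered by charts $V\to V/H\subset S$, where $V\subset\CC^2$ is a ball and $H$ is a finite group acting freely off the origin. There is a finite Galois morphism $\widehat S\to S$ from a normal surface which locally factors through these charts. The reflexive pull-backs of $\mathcal{F}|_S$ to the charts are locally free. Their pull-backs glue to a vector bundle $\widehat{\mathcal{F}}$ on $\widehat S$, and
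\begin{equation}\label{mumford}
ch_2(\widehat{\mathcal{F}})=\deg(\widehat S/S)\cdot m^{n-2}\cdot\widehat{ch}_2(\mathcal{F})\cdot[K_X]^{n-2}.
\end{equation}
If $\gamma:Y\to X$ is a quasi-\'etale cover, then $Y$ is klt, $K_Y=\gamma^*K_X$ is ample, and by the same reference the reflexive pull-back satisfies
\begin{equation}\label{cover}
\widehat{ch}_2(\gamma^{[*]}\mathcal{F})\cdot[K_Y]^{n-2}=\deg\gamma\cdot\widehat{ch}_2(\mathcal{F})\cdot[K_X]^{n-2}.
\end{equation}

Finally we use the Lefschetz theorem \cite[Part II, 1.2 and 5.1]{gm}. If $U\subset\mathbb{P}^N$ is a smooth connected quasi-projective variety and $Z$ is a general linear section, then $\pi_1(Z)\to\pi_1(U)$ is surjective for $\dim Z=1$ and bijective for $\dim Z\ge2$.

\section{Revisiting the period map}

We show that an equivariant map to $\cD$ is controlled by its behaviour along one curve. The klt condition plays no role here. Throughout this section, $X$ is a normal projective variety of dimension $n=\dim\cD$, and $C\subset X_{reg}$ is a smooth complete intersection of $n-1$ hyperplane sections. We fix a representation $\rho:\pi_1(X)\to\Aut^0(\cD)$, and write $\rho_C$ for the induced representation of $\pi_1(C)$.

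\begin{proposition}\label{extend}
If $\rho_C$ is irreducible, then every $\rho_C$-equivariant holomorphic map $u_C:\widetilde C\to\cD$ is induced by a $\rho$-equivariant holomorphic map $u:\widetilde X\to\cD$.
\end{proposition}

\begin{proof}
Let $M\to X$ be a projective resolution which is an isomorphism over $X_{reg}$, and view $C$ as a curve in $M$. The representation of $\pi_1(M)$ induced by $\rho$ is irreducible. By Theorem~\ref{corlette} there is an equivariant pluriharmonic map $u:\widetilde M\to\cD$. By the uniqueness in the same theorem, applied on $C$, it induces $u_C$.

Let $\beta$ be the $u^*\cT_\cD$-valued $(0,1)$-form $\bar\partial u$, and let $\nabla$ be the pull-back of the Levi-Civita connection, which is unitary. The $(0,2)$-part of $d_\nabla\beta$ vanishes because the Levi-Civita connection is torsion free. The $(1,1)$-part vanishes because $u$ is pluriharmonic. Writing $\beta=\sum_j\beta_j\,d\bar z_j$ locally, we see that
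\[
\eta=\sqrt{-1}\sum_{j,k}\langle\beta_j,\beta_k\rangle\,dz_k\wedge d\bar z_j
\]
is a closed semipositive $(1,1)$-form on $M$. It restricts to zero on $C$. If $\omega$ is the pull-back to $M$ of the Fubini--Study form, then
\[
\int_M\eta\wedge\omega^{n-1}=\int_C\eta=0.
\]
The integrand is non-negative, and $\omega$ is K\"ahler on a dense open set. Hence $\beta=0$, and $u$ is holomorphic.

By equivariance, $u$ is defined on the covering space $M\times_X\widetilde X$ of $M$. This is a proper modification of the normal space $\widetilde X$, so the coordinate functions of $u$ descend to $\widetilde X$.
\end{proof}

The next observation takes the place of the Lipman--Zariski conjecture.

\begin{lemma}\label{smooth}
Let $Z$ be a normal complex space, and let $u=(u_1,\dots,u_n):Z\to\CC^n$ be a holomorphic map which is locally biholomorphic on $Z_{reg}$. Then $Z$ is smooth.
\end{lemma}

\begin{proof}
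Define vector fields $\xi_j$ on $Z_{reg}$ by $\xi_j(u_k)=\delta_{jk}$. Holomorphic functions extend across the singular locus of a normal space, so the $\xi_j$ are derivations of $\mathcal{O}_Z$. Embed a neighbourhood of a point $z\in Z$ in some $\CC^N$, and lift the $\xi_j$ to vector fields near $z$ in $\CC^N$. The lifts preserve the ideal of $Z$, so their flows $\phi^j_t$ induce local automorphisms of $Z$. For small $t\in\CC^n$, the point $\sigma(t)=\phi^1_{t_1}\circ\dots\circ\phi^n_{t_n}(z)$ satisfies $u(\sigma(t))=u(z)+t$. If $z$ were singular, $\sigma$ would embed an $n$-dimensional polydisk in the singular locus. This is impossible, since $\dim Z=n$.
\end{proof}

\begin{proposition}\label{iso}
Let $u:\widetilde X\to\cD$ be a $\rho$-equivariant holomorphic map such that $du$ is invertible at all points above $C$. Then $X$ is smooth and $u$ is biholomorphic.
\end{proposition}

\begin{proof}
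The zero locus of the Jacobian of $u$ descends to a subset $R\subset X_{reg}$, which is empty or a hypersurface. In the second case its closure is a projective hypersurface of $X$, by the theorems of Remmert--Stein and Chow, and so it meets $C$. As $C\subset X_{reg}$, this gives $R\cap C\neq\emptyset$, contrary to the hypothesis. Thus $R=\emptyset$.

By Lemma~\ref{smooth}, $X$ is smooth, and so $u$ is locally biholomorphic everywhere. The pull-back of the Bergman metric descends to the compact manifold $X$, and is therefore complete. A local isometry from a complete manifold to a connected one is a covering map. Since $\cD$ is simply connected, $u$ is biholomorphic.
\end{proof}

\section{Extending the period map in the klt case}

\subsection{Auxiliary results}

We start with the linear algebra behind stability.

\begin{lemma}\label{lie}
Let $W=W^{-1}\oplus W^0\oplus W^1$ be a graded subspace of $\fg$ with $[\fg^{-1},W]\subset W$. If $\dim W^1\ge\dim W^{-1}$, then $W$ is an ideal.
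\end{lemma}

\begin{proof}
Let $(e_a)$ be an orthonormal basis of $\fg^{-1}$, and put $A_a=\ad e_a$, so that $A_a^*=\ad\bar e_a$. All derivations of $\fg$ are inner, so there is an element $z\in\fg^0$ such that $\ad z$ is multiplication by $p$ on $\fg^p$. For $k\in\fg^0$ we have
\[
\sum_a\kappa([\bar e_a,e_a],k)=-\sum_a\kappa([k,e_a],\bar e_a)=-\tr(\ad k|_{\fg^{-1}})=\tfrac12\kappa(z,k).
\]
Hence $\sum_a[A_a^*,A_a]=\frac12\ad z$. Let $\Pi$ be the orthogonal projection onto $W$. Using $A_a\Pi=\Pi A_a\Pi$, we get, in Hilbert--Schmidt norms,
\[
\tfrac12(\dim W^1-\dim W^{-1})=\sum_a\tr\bigl(\Pi[A_a^*,A_a]\bigr)
=\sum_a\bigl(\|\Pi A_a\Pi\|^2-\|A_a^*\Pi\|^2\bigr)=-\sum_a\|(1-\Pi)A_a^*\Pi\|^2.
\]
The left side is non-negative, so $W$ is also invariant under $\fg^1$. Finally, $\fg^{-1}$ and $\fg^1$ generate $\fg$.
\end{proof}

For the rest of this subsection, $X$ is a projective klt variety with $K_X$ ample, and $(P,\theta)$ is a uniformizing system for $\Aut^0(\cD)$ on a big open subset $U\subset X_{reg}$ of $X$. We identify $\cT_U$ with $E^{-1}$. Fix $m\ge3$ as in Theorem~\ref{klt}(i), with $mK_X$ very ample, and choose general members $H_1,\dots,H_{n-1}\in|mK_X|$ one after the other. Put
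\[
S=H_1\cap\dots\cap H_{n-2},\qquad C=S\cap H_{n-1},
\]
where $S=X$ if $n=2$. Then $S\cap U$ is smooth with finite complement in $S$, and $C$ is a smooth connected curve in $U$. The bundle $\cT_X|_C$ is semistable of negative degree, and the normal bundle of $C$ in $X$ is $N=\mathcal{O}_C(mK_X)^{\oplus(n-1)}$.

\begin{proposition}\label{stable}
Let $g:C'\to C$ be a finite morphism from a smooth connected curve. Then each $g^*E_i$ is a stable Higgs bundle on $C'$.
\end{proposition}

\begin{proof}
Put $d=\deg g^*K_X>0$. The bundles $g^*E^{\pm1}$ are semistable of slopes $\pm d/n$. The self-dual bundle $g^*E^0$ has degree zero, and is a quotient of $g^*E^{-1}\otimes g^*E^1$, which is semistable of degree zero. Thus every $g^*E^p$ is semistable of slope $pd/n$.

Let $F=g^*E_i$, with graded pieces $F^p\subset g^*E^p$. For a subsheaf $W\subset F$, let $W^p$ be the image of $W\cap\bigoplus_{q\le p}F^q$ in $F^p$, and let $r_p$ be its rank. The $W^p$ are the quotients of a filtration of $W$, so
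\begin{equation}\label{bound}
\deg W=\sum_p\deg W^p\le\frac dn\,(r_1-r_{-1})\le d.
\end{equation}

Now let $W$ be a saturated Higgs subsheaf with $\deg W\ge0$. We must show that $W=0$ or $W=F$. Since \eqref{bound} holds for all subsheaves of $F$, every quotient of $W$ has degree at least $-d$, and every subsheaf of $F/W$ has degree at most $d$. The bracket induces a map
\[
g^*\cT_X\otimes W\longrightarrow F/W.
\]
It vanishes on $g^*\cT_C\otimes W$, because $W$ is a Higgs subsheaf and $g$ is generically \'etale. So it factors through $g^*N\otimes W$. If it were non-zero, there would be a non-zero map $g^*\mathcal{O}_C(mK_X)\otimes W\to F/W$. Its image $I$ would satisfy $md-d\le\deg I\le d$, contradicting $m\ge3$.

Therefore $[g^*E^{-1},W]\subset W$, and hence $[g^*E^{-1},W^p]\subset W^{p-1}$. By \eqref{bound} we have $r_1\ge r_{-1}$. Lemma~\ref{lie} shows that the general fibre of $\bigoplus_pW^p$ is an ideal contained in $\fg_i$. As $\fg_i$ is simple, $W=0$ or $W=F$.
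\end{proof}

Taking $g=\mathrm{id}$, we may apply Theorem~\ref{period} to $P|_C$ and the inclusion $\cT_C\subset\cT_X|_C=E^{-1}|_C$. We obtain a flat connection $\nabla_C$ on $E|_C$, an irreducible representation $\rho_C$, and a period map $u_C$. The Chern class equality is needed only for the next statement.

\begin{proposition}\label{monodromy}
If $\widehat{ch}_2(\mathcal{E}')\cdot[K_X]^{n-2}=0$, then $\rho_C$ factors through $\pi_1(U)$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the minimal resolution of the surface $\widehat S$ of Section~\ref{sec:klt}, and let $f:\Sigma\to S$ be the induced map. The Galois group of $\widehat S\to S$ acts on $\Sigma$. Choose a reduced curve $B\subset S$ containing $S\setminus U$, such that $f$ is \'etale over $S\setminus B$. These choices do not involve $H_{n-1}$. By Bertini's theorem, $C'=f^*C$ is smooth and connected, and $C$ crosses $B$ transversally at smooth points. Being ample, $C$ meets every component of $B$.

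Let $F=\bigoplus_iF_i$ be the pull-back of $\widehat{\mathcal{E}'}$ to $\Sigma$. It is a Galois-equivariant vector bundle which extends $f^*E=\bigoplus_if^*E_i$ from $f^{-1}(U)$. On each chart $V$, the Higgs field and the trivializations of the $\det E_i$ are defined off a finite set, so they extend by Hartogs' theorem. Since $f$ factors locally through the charts, each $F_i$ is a Higgs bundle with trivial determinant. By \eqref{mumford}, $ch_2(F)=0$.

Let $W\subset F_i$ be a saturated Higgs subsheaf of intermediate rank. It is locally free, and a subbundle off a finite set. Thus $W|_{C'}$ is a Higgs subsheaf of $F_i|_{C'}$, and Proposition~\ref{stable} gives $c_1(W)\cdot C'\le-1$. Fix an ample divisor $A$ on $\Sigma$. The $A$-degrees of the subsheaves of $F$ are bounded above, so we can choose a positive integer $k$ larger than all of them. Then $c_1(W)\cdot(A+kC')<0$ for every such $W$. As $C'$ is nef, $A+kC'$ is ample, and all the $F_i$ are stable with respect to it.

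By Theorem~\ref{simpson}(i), $F$ has a harmonic metric. By Theorem~\ref{simpson}(ii), the associated flat connection is Galois invariant, and its restriction to $C'$ is the pull-back of $\nabla_C$. It therefore descends to a flat connection $\nabla$ on $E|_{S\setminus B}$ which agrees with $\nabla_C$ on $C\setminus B$.

The kernel of the surjection $\pi_1(S\setminus B)\to\pi_1(S\cap U)$ is normally generated by one small loop around each component of $B$. We can take these loops to bound disks in $C$. Since $\nabla_C$ is defined on all of $C$, their monodromy is trivial. So $\nabla$ defines a representation of $\pi_1(S\cap U)$, which equals $\pi_1(U)$ by the Lefschetz theorem, and this representation induces $\Ad\circ\rho_C$ on $\pi_1(C)$. The claim follows, because $\pi_1(C)\to\pi_1(U)$ is surjective and $\Ad$ is faithful.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Step I shows that the conditions in (b) are necessary, by the standard argument (compare \cite{simp,patel}). Step II shows that they are sufficient.

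\begin{proof}
\textbf{Step I}. Suppose that $X=\cD/\Gamma$ as in (a), and take $G_0=\Aut(\cD)$. The group $\Gamma$ is finitely generated and linear. By Selberg's lemma it has a torsion free normal subgroup $\Gamma'$ of finite index. Then $Y=\cD/\Gamma'$ is smooth, and $\gamma:Y\to X$ is a quasi-\'etale cover. In particular $\Gamma$ acts freely over $X_{reg}$.

The bundle $G_0\to\cD$ is a $G_0$-invariant reduction of the frame bundle of $\cD$ to $K_0$. It is parallel for the Bergman metric, because $\cD$ is symmetric. Hence $G_0\times_{K_0}K$ is an invariant holomorphic reduction to $K$, and it descends to a uniformizing system $(P,\theta)$ on $X_{reg}$.

The sheaf $\gamma^{[*]}\mathcal{E}'$ is the vector bundle $(G_0\times_{K_0}\fg)/\Gamma'$, since the two agree on a big open set. The map $[g,x]\mapsto(gK_0,\Ad(g)x)$ is an equivariant $C^\infty$ isomorphism $G_0\times_{K_0}\fg\cong\cD\times\fg$. So this bundle has a flat connection, and its real Chern classes vanish. By \eqref{cover}, $\widehat{ch}_2(\mathcal{E}')\cdot[K_X]^{n-2}=0$.

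\medskip
\textbf{Step II}. Suppose that (b) holds. Let $L$ be the group of graded automorphisms of $\fg$. It is an algebraic group with Lie algebra $\fg^0$, and its identity component $L^0$ is the complexified isotropy group of $\Aut^0(\cD)$. A connected component of $P\times_K(L/L^0)$ is a finite unramified cover of $X_{reg}$, over which the structure group of $E$ reduces to $L^0$. Extend it to a quasi-\'etale cover of $X$, and take a further cover as in Theorem~\ref{klt}(ii). Call the composite $\gamma:Y\to X$.

The big open set $U=\gamma^{-1}(X_{reg})\subset Y_{reg}$ now carries a uniformizing system for $\Aut^0(\cD)$, with associated Higgs bundle $\gamma^*E$. By \eqref{cover}, it satisfies the Chern class equality. Let $C\subset U$, $\rho_C$ and $u_C$ be as in the previous subsection, applied to $Y$. By Proposition~\ref{monodromy}, $\rho_C$ factors through $\pi_1(U)=\pi_1(Y_{reg})$. By the choice of $Y$, it factors further through a representation $\rho$ of $\pi_1(Y)$. Proposition~\ref{extend} extends $u_C$ to a $\rho$-equivariant holomorphic map
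\[
u:\widetilde Y\longrightarrow\cD.
\]

By the last part of Theorem~\ref{period}, we may view $du$ along $C$ as an endomorphism of $\cT_Y|_C$ which is the identity on $\cT_C$. Thus $du-\mathrm{id}$ factors through a map $N\to\cT_Y|_C$. This map is zero, because $N$ is a sum of line bundles of positive degree, and $\cT_Y|_C$ is semistable of negative degree. So $du$ is invertible along $C$. By Proposition~\ref{iso}, $Y$ is smooth and $\widetilde Y\cong\cD$.

It remains to return to $X$. Let $\cD^\circ$ be the preimage of $X_{reg}$ under $\cD\to Y\to X$. It is big in $\cD$, hence simply connected, so $\cD^\circ\to X_{reg}$ is the universal covering. Let $\Gamma$ be its group of deck transformations. Since $\cD$ is Stein, Hartogs' theorem extends each element of $\Gamma$, and its inverse, to $\cD$. Thus $\Gamma\subset\Aut(\cD)$. The group $\Gamma$ contains $\pi_1(Y)$ with finite index, so it is discrete and cocompact, and it acts freely on $\cD^\circ$. The induced map $\cD/\Gamma\to X$ is finite, and an isomorphism over $X_{reg}$. As $X$ is normal, it is an isomorphism.
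\end{proof}

\section{Uniformization by the unit ball}

For $\cD=\mathbb{B}^n$ and $G_0=\Aut(\cD)=PU(n,1)$ we have $K=GL(n,\CC)$. A uniformizing system is then just the frame bundle, and $E=\cT_{X_{reg}}\oplus\mathcal{E}nd(\cT_{X_{reg}})\oplus\Omega^1_{X_{reg}}$. Hence $\widehat{ch}_2(\mathcal{E}')=n\,\widehat c_1(X)^2-2(n+1)\,\widehat c_2(X)$, and Theorem~\ref{main} specializes to the following result.

\begin{theorem}[\cite{gkpt2}]
A projective klt variety $X$ of dimension $n\ge2$ with $K_X$ ample is the quotient of $\mathbb{B}^n$ by a discrete cocompact group acting freely in codimension one if and only if
\[
\bigl[2(n+1)\,\widehat c_2(X)-n\,\widehat c_1(X)^2\bigr]\cdot[K_X]^{n-2}=0.
\]
\end{theorem}

\begin{remark}\label{anygroup}
Condition (a) of Theorem~\ref{main} does not give a uniformizing system for every central extension $G_0$ of $\Aut(\cD)$. Take $\cD=\mathbb{B}^2$ and $G_0=SU(2,1)$. An element $k\in K\cong GL(2,\CC)$ acts on $\fg^{-1}$ with determinant $(\det k)^3$. So a uniformizing system for $G_0$ yields a cube root of the canonical bundle of $X_{reg}$.

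Let $X$ be the quotient of the Cartwright--Steger ball quotient surface by its automorphism group $\mathbb{Z}/3$. This group has nine fixed points, three of which are of type $\frac13(1,1)$ \cite{cky}. Thus $X$ satisfies (a). The link of a point of type $\frac13(1,1)$ has second integral cohomology $\mathbb{Z}/3$. On it, the canonical bundle is given by a non-trivial character of $\mathbb{Z}/3$, so its first Chern class is non-zero. It therefore has no cube root.
\end{remark}

\end{document}
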